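# Listing 2-connected induced subgraphs with linear delay, without triconnectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tada and Haraguchi proved that the 2-edge-connected induced subgraphs of a graph, and likewise the 2-vertex-connected ones, can be listed with linear delay and in linear space. Their proof relies on the linear-time decomposition into triconnected components. We give one short proof of both results that needs only the textbook computation of blocks and bridges. The idea is to keep the block tree, or bridge tree, of the chosen vertices a path. Then at most one neighbour of the end of this path is forced, so a vertex to branch on is easy to find.

## 1. Introduction

Let $G=(V,E)$ be a simple undirected graph with $n$ vertices and $m$ edges, given by adjacency lists. The *delay* of a listing algorithm is the longest time spent before the first output, between two consecutive outputs, or after the last output.

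**Theorem** (Tada and Haraguchi [10, Theorems 1 and 2]). *All 2-edge-connected induced subgraphs of $G$ can be listed, each once, with $O(n+m)$ delay and in $O(n+m)$ space. The same holds for the 2-vertex-connected induced subgraphs.*

**Previous work.** Ito et al. [7] listed the 2-edge-connected induced subgraphs with delay $O(n^3m)$. Haraguchi and Nagamochi [5] obtained polynomial delay for $k$-edge- and $k$-vertex-connectivity, for every fixed $k$.

The only proof of the Theorem known to me is the one in [10]. It develops an enumeration scheme for "subset-disjoint" set systems and characterises the minimal removable vertex sets for each kind of connectivity. It then finds those sets from the 2-vertex cuts of an auxiliary graph, using the triconnectivity algorithm of Hopcroft and Tarjan [6], as corrected by Gutwenger and Mutzel [4].

In the edge version, a natural substitute for that last step is the algorithm of Georgiadis and Kosinas [3] for vertex–edge cut pairs. This is itself substantial and uses linear-time set union. Shota and Haraguchi [9] extended the framework of [10] to strongly connected subgraphs of digraphs, using dominator trees.

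**What is new.** The bounds are those of [10]; the algorithm and its proof are new. The subroutine in [10] decides what can be deleted while keeping an *arbitrary* set of required vertices. We show that the search can be arranged so that the required set is always a *chain*. For chains, an elementary rerouting argument (Lemma 3) and one scan (Lemma 4) find a vertex to branch on.

The proof treats both kinds of connectivity at once. It uses no minimal removable sets, no auxiliary graph and no algorithm for cuts of size two. The abstract theorem on set systems in [10] is not needed either.

**Borrowed ideas.** Backtracking that skips forced steps goes back to Read and Tarjan [8]. Paths of blocks appear as "bead strings" in the listing of $st$-paths [1], where they describe the remaining graph rather than the chosen vertices. Merging the end of such a path is the basic step of Gabow's path-based depth-first search [2]. Our outer recursion has the same form as that of [10] and, like it, uses Uno's alternating output [13].

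## 2. Notation

An *element* means a vertex in the vertex version of the problem and an edge in the edge version. A nonempty set $S\subseteq V$ is *robust* if $G[S]$ is connected after the deletion of at most one element, whichever is chosen. The empty graph counts as connected.

A *solution* is a robust set with at least three vertices. Solutions are exactly the sets to be listed, except that single vertices also count as 2-edge-connected. In the edge version we output these first.

The *pieces* of a set $U\subseteq V$ are its maximal robust subsets. In the vertex version they are the vertex sets of the blocks of $G[U]$. In the edge version they are the vertex sets of the components left after deleting all bridges of $G[U]$. We use the following standard fact.

**Fact** [11, 12]. *Every solution contained in $U$ lies in exactly one piece of $U$. The pieces of $U$, and the cut vertices or bridges joining them, can be computed in $O(n+m)$ time.*

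For a solution $C$ and a set $I\subseteq C$, let
$$\mathcal F(I,C)=\{T : T\text{ is a solution and } I\subseteq T\subseteq C\}.$$
This family contains $C$. A vertex $v\in C\setminus I$ is *forced* if it belongs to every member of $\mathcal F(I,C)$. Adding a forced vertex to $I$ does not change the family.

We can *test* one vertex in $O(n+m)$ time: $v$ is unforced exactly when some piece of $C-v$ with at least three vertices contains $I$.

## 3. Chains

A *chain* is a set $I=B_0\cup\dots\cup B_k$, where $k\ge0$ and the $B_i$ are robust sets joined by *links* $x_1,\dots,x_k$ as follows.

- *Vertex version.* $B_{i-1}\cap B_i=\{x_i\}$, nonconsecutive sets are disjoint, and every edge of $G[I]$ lies inside some $B_i$. If $k\ge1$, each $B_i$ has at least two vertices.
- *Edge version.* The $B_i$ are disjoint, $x_i$ is an edge between $B_{i-1}$ and $B_i$, and every edge of $G[I]$ that is not a link lies inside some $B_i$.

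In other words, $G[I]$ is connected and its block tree, or bridge tree, is a path. The $B_i$ are the pieces of $I$, so they can be recovered from $I$ in linear time. Their order is unique up to reversal, and either direction will do.

The *layers* $L_0=B_0$ and $L_i=B_i\setminus B_{i-1}$ partition $I$. The last layer $L_k$ is the *head*. The *level* of a vertex $y\in I$ is the largest $i$ with $y\in B_i$. The definition gives:

> $(*)$ Deleting $x_i$ splits $G[I]$ into two components: the vertices of level less than $i$, and $L_i\cup\dots\cup L_k$. Deleting an element that is not a link leaves $G[I]$ connected.

For the rest of this section, $I$ is a chain with $|I|\ge3$.

**Lemma 1.** *Let $P$ be a path from a vertex $u$ of the head to a vertex $y\in I-u$ of level $j$. Suppose that its set $Q$ of inner vertices is nonempty and disjoint from $I$. Then $B_j\cup\dots\cup B_k\cup Q$ is robust.*

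*Proof.* Put $J=B_j\cup\dots\cup B_k$, which is a chain, and delete at most one element. Every remaining vertex of $Q$ still reaches $J$ along $P$, in one direction or the other. By $(*)$, what remains of $G[J]$ is connected unless we deleted a link $x_i$ with $i>j$. In that case it has two components, one containing $y$ and the other containing $u$. The path $P$ is intact and joins them. ∎

**Lemma 2.** *Let $v\notin I$ have a neighbour $u$ in the head, and let $j$ be the least level of a neighbour of $v$ in $I$. Then $I+v$ is a chain whose head contains $v$. If $u$ is the only neighbour of $v$ in $I$, a new last piece is appended. Otherwise $B_j,\dots,B_k$ are replaced by the single piece $B_j\cup\dots\cup B_k\cup\{v\}$.*

*Proof.* In the first case, append $\{u,v\}$ with link $u$ in the vertex version, or $\{v\}$ with link $uv$ in the edge version.

In the second case, $v$ has a neighbour $y\ne u$ of level $j$, because $u$ has the largest possible level. Lemma 1, applied to the path $u,v,y$, shows that the merged set is robust. It contains every neighbour of $v$ in $I$, so the result is a chain. ∎

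The next lemma is the main point.

**Lemma 3.** *Let $C\supseteq I$ be a solution, and let $N$ be the set of vertices of $C\setminus I$ with a neighbour in the head.*

*(a) If $k\ge1$, every member of $\mathcal F(I,C)$ meets $N$.*

*(b) At most one vertex of $N$ is forced. If $k=0$, none is.*

*Proof.* If $k=0$, then $I$ is itself a solution and nothing is forced. Assume $k\ge1$.

(a) Let $T\in\mathcal F(I,C)$. In the connected graph $G[T]-x_k$, take a shortest path from the head to the set of vertices of level less than $k$. By $(*)$, this path has inner vertices and they all lie outside $I$. The first of them is in $N$.

(b) Let $W$ be the union of the components of $G[C\setminus I]$ that meet $N$. Among the vertices of $I$ with a neighbour in $W$, choose $y$ of least level, say $j$. The path found in (a) shows that $j<k$, so $y$ is not in the head.

Let $Q$ be the vertex set of a shortest path in $G[W]$ from $N$ to a neighbour of $y$. Only its first vertex lies in $N$. Put
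$$B=B_j\cup\dots\cup B_k\cup Q,\qquad T=(C\setminus W)\cup Q.$$
Then $B$ is robust by Lemma 1, and $T$ contains both $I$ and $B$. Since $N\subseteq W$, we have $|T\cap N|=1$. It therefore suffices to show that $T$ is robust.

Consider a vertex of $T$ with a neighbour in $C\setminus T\subseteq W$. If it lies outside $I$, it is in $W\cap T=Q$. If it lies in $I$, its level is at least $j$. In both cases it belongs to $B$.

Now delete at most one element. Any two remaining vertices of $T$ are still joined by a path in $G[C]$. Each excursion of this path outside $T$ starts and ends at vertices of $B$. As $B$ is robust, the excursion can be replaced by a path in $G[B]$ that avoids the deleted element. So the two vertices are still connected in $G[T]$. ∎

## 4. Finding a vertex to branch on

**Lemma 4.** *There is an $O(n+m)$-time procedure* Branch$(I,C)$ *with the following behaviour. Its input is a solution $C$ and a set $I\subseteq C$ that is empty or a chain. It adds zero or more forced vertices to $I$, keeping $I$ empty or a chain. It then either stops with $I=C$, or returns an unforced vertex $v\in C\setminus I$ such that $I+v$ is a chain.*

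*Proof.* While $|I|<3$, choose $v\in C\setminus I$ with $G[I+v]$ connected, and test it. Return $v$ if it is unforced, and otherwise add it to $I$. This is valid because every connected set of at most three vertices is a chain.

Now let $|I|\ge3$. The plan is to add the outside neighbour of the head for as long as it is unique and $I$ is not a solution. After such a step the old head has no outside neighbours, so it need not be scanned again.

Compute the pieces, links, layers and levels of $I$ once. Below, $B_i$, $x_i$, $L_i$ and the *stored levels* refer to this initial chain. Vertices added later have no stored level.

```
j ← k;  A ← L_k
repeat
    N ← the vertices of C \ I with a neighbour in A
    if N is empty: stop
    if j = 0 or |N| ≥ 2:
        test up to two vertices of N and return an unforced one
    let N = {v}
    i ← the minimum of j and the stored levels of the neighbours of v
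    I ← I + v
    A ← {v} ∪ L_i ∪ ... ∪ L_{j-1}        (just {v} if i = j)
    j ← i
```

We claim that the following hold at the start of every round.

1. $I$ is a chain. If $j\ge1$, its sequence of pieces and links begins with $B_0,x_1,\dots,B_{j-1},x_j$. If $j=0$, it has a single piece.
2. $A$ is contained in the current head.
3. Every vertex of $I$ with a neighbour in $C\setminus I$ lies in $A\cup L_0\cup\dots\cup L_{j-1}$.

They hold initially. Suppose they hold at the start of some round.

*The round acts correctly.* By 1, the current head is disjoint from $L_0,\dots,L_{j-1}$. Hence, by 2 and 3, $N$ is exactly the set in Lemma 3 for the current chain.

- If $N$ is empty, Lemma 3(a) gives $j=0$. The head is then all of $I$, and $I=C$ because $G[C]$ is connected.
- Otherwise, if $j=0$ or $|N|\ge2$, the tests find an unforced vertex by Lemma 3(b). Adding it to $I$ would give a chain by Lemma 2.
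- In the remaining case, $v$ is forced by Lemma 3(a).

*The claims are preserved.* By 1, current and stored levels agree whenever either is less than $j$. Apply Lemma 2 to $v$.

- If $i<j$, then $v$ has a neighbour outside the head, and the least level of a neighbour is $i$. All pieces from $B_i$ onwards merge with $v$, so the new head contains $v$ and $L_i,\dots,L_{j-1}$.
- If $i=j$, all neighbours of $v$ in $I$ have current level at least $j$. The initial segment $B_0,x_1,\dots,B_{j-1},x_j$ is unaffected, and the new head contains $v$.

This gives 1 and 2. Claim 3 persists because $v$ was the only neighbour of the old set $A$ in $C\setminus I$.

*Running time.* A round reads the adjacency lists of the vertices of $A$ and of the added vertex $v$. Each vertex belongs to $A$ in at most one round and is added at most once. There are at most five tests in the whole procedure. The total time is $O(n+m)$. ∎

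## 5. Proof of the Theorem

For each piece $C$ of $V$ with $|C|\ge3$, call List$(\emptyset,C,0)$. Each call of List has its own value of $I$, which Branch enlarges in place.

```
List(I, C, d):
    if d is even: output C
    while Branch(I, C) returns a vertex v:
        for each piece C' of C - v with |C'| ≥ 3 and I ⊆ C':
            List(I, C', d + 1)
        I ← I + v
    if d is odd: output C
```

By Lemma 4, $I$ is always empty or a chain, so every call to Branch is valid.

**Correctness.** We show by induction on $|C|$ that List$(I,C,d)$ outputs each member of $\mathcal F(I,C)$ exactly once, and nothing else.

Branch does not change $\mathcal F(I,C)$. By the Fact, the members that avoid $v$ are partitioned by the families $\mathcal F(I,C')$ of the `for` loop, and the recursive calls list these. The other members form $\mathcal F(I+v,C)$, with which the `while` loop continues. That loop ends with $I=C$. The only member then left is $C$, which the call outputs itself.

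Every solution lies in exactly one piece of $V$, so the whole algorithm outputs it exactly once.

**Space.** The recursion has depth at most $n$. Along the active calls the sets $I$ increase, so one stack of vertices stores them all. The sets $C$ decrease, so one array stores them all: for each vertex, record how many of them contain it.

Beyond this, a call keeps only $d$, $|I|$, $v$ and its position in the `for` loop. When a recursive call returns, we restore $I$ and $C$ in $O(n)$ time and recompute the pieces of $C-v$ in the same order as before. All calls can therefore share one work area, and the total space is $O(n+m)$.

**Delay.** Call the start or the end of a call of List an *event*. Since Branch returns only unforced vertices, every `for` loop makes at least one recursive call. Consecutive events are therefore separated by a bounded number of steps that each take $O(n+m)$ time. The same bound holds before the first event and after the last.

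Only two kinds of event produce no output: the start of a call of odd depth, and the end of a call of even depth. After either, the next event, if there is one, is the start of a call of even depth or the end of a call of odd depth. Both of these produce an output. So at least one of any two consecutive events produces an output, and the delay is $O(n+m)$, including the time to write each solution in full. ∎
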